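# A Regular Riemann–Hilbert Problem for the Novikov Equation without Sign or Decay Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the Novikov equation $u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}$ by a Riemann–Hilbert (RH) problem, for every bounded real initial function whose derivative is uniformly locally in $L^4$. The RH representation of Boutet de Monvel, Shepelsky and Zielinski requires smooth data, a constant background and positive momentum. None of these is needed here. Our problem is a $3\times3$ matrix problem on one circle, without poles or singular points. We prove that it is uniquely solvable for all times and that it gives parametric formulas for the conservative solution, before and after wave breaking. The characteristics are expressed through two Fredholm determinants that are entire in time. As an application, we show that energy can concentrate only at countably many times.

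## 1 Introduction

**1.1.** We study the Cauchy problem for the Novikov equation [7, 12]

$$u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},\qquad u(x,0)=u_0(x),\qquad x\in\mathbb R. \tag{1.1}$$

The function $m=u-u_{xx}$ is called the momentum. To include rough solutions we use the nonlocal form

$$u_t+u^2u_x+Q=0, \tag{1.2}$$

where $P$ and $Q$ are defined by

$$(P\pm Q)(x,t)=\int_{\pm(y-x)>0}e^{-|x-y|}\big(u^3+\tfrac32uu_x^2\pm\tfrac12u_x^3\big)(y,t)\,dy. \tag{1.3}$$

Thus $P_x=Q-\frac12u_x^3$ and $Q_x=P-u^3-\frac32uu_x^2$. Applying $1-\partial_x^2$ to (1.2) gives (1.1). The two forms are equivalent for smooth solutions with $u$, $u_x$ and $u_t$ bounded.

**1.2.** Hone and Wang [7] found a $3\times3$ Lax pair for (1.1). Explicit multipeakon and multisoliton solutions were obtained in [6] and [10].

Boutet de Monvel, Shepelsky and Zielinski [1] represented the solution of the Cauchy problem through an RH problem. They assume that $u_0$ is smooth, that it tends rapidly to a constant $\varkappa>0$, and that $m_0=u_0-u_0''>0$. Their problem is posed on six rays. It has prescribed singularities at six points, structural conditions at six more, and residue conditions that are formulated for generic data. Its solvability is deduced from the existence of a global solution of (1.1). Yang and Fan [16] and Wang, Zhou and Fan [15] derived long-time asymptotics from this problem.

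The sign condition is built into that construction. The space variable of the RH problem is a primitive of $m^{2/3}$, and the gauge transformation contains $m^{-1/3}$.

**1.3.** Solutions behave differently when the momentum changes sign. Liu, Luo and Yin [9] recently proved that a solution with $u_0\in H^s$, $s>5/2$, breaks in finite time exactly when $m_0$ takes both signs. They study the characteristics through an integral operator built from $m_0$, and they identify the first breaking time as the earliest zero of a family of real analytic functions. Their description concerns decaying strong solutions up to that time.

Chen, Chen and Liu [3], following Bressan and Constantin [2], constructed a unique global conservative weak solution for every $u_0\in H^1\cap W^{1,4}$. Their method gives no solution formula.

**1.4.** Our main result, Theorem 4.2, is an RH representation for every real $u_0$ that is uniformly locally in $W^{1,4}$. If $M=I+\lambda^{-1}M^{(1)}+O(\lambda^{-2})$ solves the RH problem of Section 3.1, with parameters $(\xi,t)$, then

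$$x=\xi+\frac12\ln\frac{1+M^{(1)}_{13}}{1-M^{(1)}_{13}},\qquad u=\frac{u_0(\xi)-M^{(1)}_{12}}{\sqrt{1-\big(M^{(1)}_{13}\big)^2}}. \tag{1.4}$$

This improves the main theorem of [1] in four respects.

- The momentum may vanish, change sign, or be only a distribution, and nothing is assumed about limits at infinity. The data of [1, 3, 9] are all included, as are peaked, step-like, periodic and almost periodic data.
- The RH problem is regular, and no genericity assumption is made.
- Unique solvability is proved directly, with a quantitative bound. Existence of the solution of (1.2) is a conclusion.
- The formulas remain valid through and after wave breaking.

**1.5.** We work along characteristics. There the time part of the Lax pair is singular at only one value of the spectral parameter, and near that value the spectral problem of any admissible $u_0$ has a distinguished slowly growing solution. This solution defines the jump matrix. The RH problem then reduces to an integral equation in the time variable, and the key step is to prove that this equation is positive definite.

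Several ideas come from elsewhere. Factorization on a circle goes back to Segal and Wilson [13], and Kotani [8] used it to construct non-decaying KdV solutions. The integral equation is of Krein type (see [4]). Section 4.1 uses the dressing argument of Zakharov and Shabat [17]. The identity (2.8) below is a local counterpart of an operator identity in [9, Section 2.4]. For the Camassa–Holm equation, McKean [11] expressed characteristics through Fredholm determinants, and Eckhardt and Kostenko [5] integrated the conservative flow for data that decay at one end.

**1.6.** Our jump matrix is explicit in $t$, but it depends on $\xi$ through an eigenfunction of the initial spectral problem. The problem of [1] is explicit in both of its variables and is therefore better suited to steepest descent. We do not derive long-time asymptotics here.

## 2 Lax pair and eigenfunctions

**Assumptions.** The function $u_0$ is real and locally absolutely continuous, and

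$$\|u_0\|_*:=\sup_x|u_0(x)|+\sup_x\|u_0'\|_{L^4(x,x+1)}<\infty. \tag{2.1}$$

The letter $C$ denotes positive constants that depend only on $\|u_0\|_*$. We take $t\ge0$. Negative times follow from the symmetry $u(x,t)\mapsto u(-x,-t)$.

### 2.1 The equation along characteristics

Let $x(\xi,t)$ be the characteristic issuing from $\xi$, and let $\hat u$ be the value of $u$ on it. Writing $x_\xi=q^4$ and $u_x=p/q$ leads to a system that stays regular when $u_x$ becomes infinite.

**Definition 2.1.** A *Lagrangian solution* on $[0,T]$ is a quadruple $(x,\hat u,q,p)$ of real measurable functions of $(\xi,t)$ with the following properties. The functions $x-\xi$, $\hat u$ and $(|q|+|p|)/(1+|u_0'|)$ are essentially bounded. For a.e. $\xi$ the quadruple is absolutely continuous in $t$, equals $(\xi,u_0,1,u_0')$ at $t=0$, and satisfies

$$x_t=\hat u^2,\qquad \hat u_t=-\hat Q,\qquad q_t=\tfrac12\hat up,\qquad p_t=(\hat u^3-\hat P)q. \tag{2.2}$$

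Here

$$(\hat P\pm\hat Q)(\xi)=\int_{\pm(\eta-\xi)>0}e^{\pm(x(\xi)-x(\eta))}F_\pm(\eta)\,d\eta,\qquad F_\pm=\hat u^3q^4+\tfrac32\hat uq^2p^2\pm\tfrac12qp^3. \tag{2.3}$$

**Lemma 2.2.**

(i) There is at most one Lagrangian solution on $[0,T]$.

(ii) Let $u\in W^{1,\infty}(\mathbb R\times(0,T))$ solve (1.2) with $u(\cdot,0)=u_0$, and let $x(\xi,t)$ be the flow of $u^2$. Then $x$, $\hat u=u(x,t)$, $q=x_\xi^{1/4}$ and $p=\hat u_\xi/q^3$ form a Lagrangian solution.

(iii) For $u_0\in H^1\cap W^{1,4}$, the conservative solution constructed in [3] comes from a Lagrangian solution.

*Proof.* (i) The exponential in (2.3) is at most a constant times $e^{-|\xi-\eta|}$, and $F_\pm$ is homogeneous of degree four in $(q,p)$. By (2.1),
$$\int e^{-|\xi-\eta|}(1+|u_0'(\eta)|)^4\,d\eta\le C.$$
Hence $\hat P$ and $\hat Q$ are bounded and Lipschitz, on bounded sets, as functions of
$$\Big(x-\xi,\ \hat u,\ \frac{q}{1+|u_0'|},\ \frac{p}{1+|u_0'|}\Big)\in L^\infty(\mathbb R)^4.$$
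Gronwall's inequality in this space gives uniqueness.

(ii) The flow is bi-Lipschitz, and $Q$ is Lipschitz in $x$ uniformly in $t$. So (1.2) gives
$$\hat u(\xi,t)=u_0(\xi)-\int_0^tQ(x(\xi,s),s)\,ds.$$
Differentiating this identity and $x_t=\hat u^2$ in $\xi$ gives, for a.e. $\xi$,
$$\partial_tx_\xi=2\hat u\hat u_\xi,\qquad \partial_t\hat u_\xi=\big(u^3+\tfrac32uu_x^2-P\big)x_\xi.$$
These are the last two equations in (2.2). The substitution $y=x(\eta,t)$ turns (1.3) into (2.3).

(iii) In [3, Section 4] the solution is built from functions $\hat u$, $\vartheta$, $\varrho$ (there called $u$, $v$, $\xi$) of $t$ and of the label $\int_0^\xi(1+u_0'^2)^2$. They are bounded on bounded time intervals and start from $u_0$, $2\arctan u_0'$ and $1$. With $R=\hat u^3-\hat P$ they solve
$$\hat u_t=-\hat Q,\qquad \vartheta_t=-\hat u\sin^2\tfrac\vartheta2+2R\cos^2\tfrac\vartheta2,\qquad \varrho_t=\varrho(\hat u+2R)\sin\vartheta.$$
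The position satisfies $x_t=\hat u^2$ and $x_\xi=\varrho(1+u_0'^2)^2\cos^4\frac\vartheta2$. The substitution $q+ip=\varrho^{1/4}(1+u_0'^2)^{1/2}e^{i\vartheta/2}$ gives (2.2) and (2.3). ∎

### 2.2 A Lax pair that does not contain the momentum

Let $e_j$ be the standard basis of $\mathbb C^3$ and let $E_{ij}$ be the matrix units. Put
$$L=E_{21}+E_{32},\quad H=E_{11}-E_{33},\quad E=E_{31},\quad D=E_{32}-E_{21},\quad J=E_{22}-E_{13}-E_{31}.$$
We use the bilinear form $\langle Z,W\rangle=Z^TJW=Z_2W_2-Z_1W_3-Z_3W_1$. The matrices that are skew for this form are spanned by $L$, $H$ and $L^T$.

With $n=(q^2,qp,\frac12p^2)^T$, the Lax pair is $Z_\xi=UZ$, $Z_t=VZ$, where

$$U=-\lambda^{-1}nn^TJ+q^4(\hat uL+\lambda E),\qquad V=\lambda(\hat u^2E-E_{22})+\hat uL^T+RL \tag{2.4}$$

and $R=\hat u^3-\hat P$. It comes from the Hone–Wang pair, written as in [1, Section 2.1], by setting $\lambda=z^{-2}$ and
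$$Z=\big(\psi_3,\ z^{-1}\psi_2+u_x\psi_3,\ z^{-2}\psi_1+z^{-1}u_x\psi_2+\tfrac12u_x^2\psi_3\big)^T$$
and passing to the variables $(\xi,t)$.

The proofs do not use this derivation. They use the following identities, which are checked by multiplication:

$$[L,L^T]=-H,\quad [L,H]=L,\quad [H,L^T]=L^T,\quad [L,E_{22}]=[E,L^T]=D,\quad [L,D]=[H,E]=-2E, \tag{2.5}$$

$$[-nn^TJ,\ \hat u^2E-E_{22}]=\hat u^2q^4H+q^3p\,L^T+\big(\hat u^2q^3p+\tfrac12qp^3\big)L. \tag{2.6}$$

In addition, $E$ commutes with $L$, $D$ and $E_{22}$.

### 2.3 The central eigenfunction

At $t=0$ the spectral problem is

$$Z'=U^0Z,\qquad U^0(\xi;\lambda)=-\lambda^{-1}n_0n_0^TJ+u_0L+\lambda E,\qquad n_0=\big(1,u_0',\tfrac12u_0'^2\big)^T. \tag{2.7}$$

Its coefficients are locally integrable by (2.1), and $U^0(-\lambda)^TJ+JU^0(\lambda)=0$.

Let $Z$ and $W$ solve (2.7) with parameters $\lambda$ and $\lambda'$. Since $Z_1'=-\lambda^{-1}\langle n_0,Z\rangle$ and $\langle EZ,W\rangle=-Z_1W_1$, we have

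$$\frac{d}{d\xi}\langle Z,W\rangle=-(\lambda+\lambda')(Z_1W_1+Z_1'W_1'). \tag{2.8}$$

**Lemma 2.3.** There is $\rho\ge2$, depending only on $\|u_0\|_*$, with the following properties.

For $|\lambda|>\rho/2$, the solutions of (2.7) that are $O(e^{|\xi|/2})$ form a one-dimensional space. If $Z\ne0$ lies in this space, then $Z_2$ has no zeros. The function $w=Z/Z_2$ is holomorphic in $\lambda$, is real for real $\lambda$, and satisfies, uniformly in $\xi$,

$$|w-e_2|\le C|\lambda|^{-1}\le\tfrac14,\qquad w_1=-u_0(\xi)\lambda^{-1}+O(\lambda^{-2}). \tag{2.9}$$

Let $\mathcal A$ be the Banach space of bounded holomorphic $\mathbb C^3$-valued functions on $|\lambda|>\rho/2$. The map $\xi\mapsto w(\xi;\cdot)\in\mathcal A$ is locally absolutely continuous and a.e. differentiable.

*Proof.* Put $\mu=1/\lambda$, $\sigma=Z_3-u_0'Z_2+\frac12u_0'^2Z_1$ and $\psi=\lambda Z_1+u_0Z_2$. Then (2.7) gives
$$Z_2'=u_0Z_1+\mu u_0'\sigma,\qquad Z_3'=\psi+\tfrac12\mu u_0'^2\sigma,\qquad \psi'=Z_3+\tfrac12u_0'^2Z_1+u_0Z_2'.$$
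Since $Z_1=\mu(\psi-u_0Z_2)$, the vector $Y=(\psi+Z_3,\,Z_2,\,\psi-Z_3)^T$ satisfies
$$Y'=(H+\mu B)Y.$$
Here $B$ is a polynomial in $\mu$, $u_0$, $u_0'$, and $|B|\le C(1+u_0'^4)$ for $|\mu|\le1$.

Fix $\xi_0$. A function $Y=O(e^{|\xi|/2})$ solves this system with $Y_2(\xi_0)=c$ if and only if
$$Y_1=-\mu\int_\xi^\infty e^{\xi-\eta}(BY)_1\,d\eta,\qquad Y_2=c+\mu\int_{\xi_0}^\xi(BY)_2\,d\eta,\qquad Y_3=\mu\int_{-\infty}^\xi e^{\eta-\xi}(BY)_3\,d\eta.$$
Use the norm $\sup_\xi e^{-|\xi-\xi_0|/2}|Y(\xi)|$. The integral operator then has norm at most
$$C|\mu|\sup_\xi\int e^{-|\xi-\eta|/2}\big(1+u_0'(\eta)^4\big)\,d\eta\le C|\mu|.$$
So for small $|\mu|$, independently of $\xi_0$, there is exactly one solution for each $c$. It is given by a Neumann series, is holomorphic in $\mu$, and satisfies $Y(\xi_0)=c\,(e_2+O(\mu))$. Since $\xi_0$ is arbitrary, this proves everything up to (2.9).

The solution with $Y_2(0)=1$ solves a linear differential equation in $\mathcal A$. The coefficient is a finite sum of fixed bounded operators multiplied by locally integrable scalar functions. Also $|Y_2'|\le C(1+u_0'^4)|Y_2|$, so $1/Y_2$ is locally bounded. The last claim follows. ∎

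We call $Z$ the *central eigenfunction*. Define

$$v(\xi;\lambda)=\frac{w(\xi;\lambda)}{\langle w(\xi;\lambda),w(\xi;-\lambda)\rangle^{1/2}},\qquad v^\sharp(\xi;\lambda)=v(\xi;-\lambda)^TJ,\qquad \Pi=vv^\sharp. \tag{2.10}$$

The expression under the root is even in $\lambda$ and lies within $1/8$ of $1$. Hence $v$ is bounded uniformly in $\xi$, has the regularity stated for $w$, and satisfies
$$v^\sharp v=1,\qquad v(\xi;\infty)=e_2,\qquad v_1=-u_0\lambda^{-1}+O(\lambda^{-2}).$$
The matrix $\Pi$ is a projector of rank one. It equals $Z(\lambda)Z(-\lambda)^TJ/\langle Z(\lambda),Z(-\lambda)\rangle$, and the denominator is independent of $\xi$ by (2.8). Therefore

$$\Pi_\xi=[U^0,\Pi],\qquad \Pi(-\lambda)^TJ=J\Pi(\lambda). \tag{2.11}$$

## 3 Riemann–Hilbert problem

### 3.1 Formulation

Let $\Gamma$ be the circle $|\lambda|=\rho$, oriented counterclockwise.

**Main RH problem.** Given $\xi\in\mathbb R$ and $t\ge0$, find a $3\times3$ matrix function $M(\xi,t;\lambda)$, holomorphic in $\mathbb C\setminus\Gamma$, with continuous boundary values $M_+$ from the inside and $M_-$ from the outside, such that:

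1. *Jump condition:* $M_+=M_-\,e^{-t\lambda\Pi(\xi;\lambda)}$ on $\Gamma$.
2. *Normalization:* $M=I+\lambda^{-1}M^{(1)}(\xi,t)+O(\lambda^{-2})$ as $\lambda\to\infty$.

The jump matrix equals $I+(e^{-t\lambda}-1)\Pi$ and is determined by $u_0$. In Sections 3.2 and 3.3 we fix $\xi$ and omit it from the notation. All constants are independent of $\xi$.

### 3.2 An integral equation in the time variable

For $F$ holomorphic in $\rho/2<|\lambda|<\infty$, write $F=[F]_++[F]_-$, where $[F]_+$ is entire and $[F]_-=O(\lambda^{-1})$ at infinity. Put
$$\check F(s)=\frac1{2\pi i}\oint_\Gamma e^{s\lambda}F(\lambda)\,d\lambda.$$
This function is entire, and

$$[F]_-(\lambda)=\int_0^\infty e^{-\lambda s}\check F(s)\,ds\qquad(\operatorname{Re}\lambda>\rho). \tag{3.1}$$

Define

$$k(\lambda,\lambda')=\frac{\langle v(\lambda),v(\lambda')\rangle-1}{\lambda+\lambda'}=\frac{\langle v(\lambda)-v(-\lambda'),v(\lambda')\rangle}{\lambda+\lambda'}. \tag{3.2}$$

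This function is symmetric and holomorphic for $|\lambda|,|\lambda'|>\rho/2$. It vanishes when either variable is infinite. By Cauchy's estimates, $|k|\le C$ on $\Gamma\times\Gamma$.

Let $\tilde k(\lambda,r)$ be the transform of $k$ in the second variable and $K(s,r)$ its transform in both. Put $f=-\check v_1$. Then $K$ and $f$ are entire and real for real arguments, $K$ is symmetric, and for every $j\ge0$

$$|\partial_s^jK(s,r)|\le C\rho^je^{\rho(|s|+|r|)},\qquad |\check v^{(j)}(s)|\le C\rho^je^{\rho|s|}. \tag{3.3}$$

We write $K$ and $K_\pm=K\pm f\otimes f$ both for the kernels and for the integral operators on $L^2(0,t)$.

**Proposition 3.1** (positivity). For every $t>0$,

$$I+K_-\ \ge\ e^{-C(1+t)}\quad\text{on }L^2(0,t). \tag{3.4}$$

*Proof.* On the real space $\mathcal H=L^2(\mathbb R_+,e^{4\rho s}ds)$ consider the symmetric form
$$\mathcal B(g,h)=\int_0^\infty gh\,ds+\int_0^\infty\!\!\int_0^\infty K_-(s,r)g(s)h(r)\,ds\,dr.$$
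It is continuous by (3.3).

*First step: $\mathcal B\ge0$.* For real $\lambda>2\rho$, let $Z(\eta;\lambda)$ be the central eigenfunction with $Z(\xi;\lambda)=v(\xi;\lambda)$. By (2.9), $\langle Z,Z\rangle\ge\frac12|Z|^2$ at every $\eta$. By (2.8),
$$\langle Z,Z\rangle'=-2\lambda(Z_1^2+Z_1'^2).$$
Hence $Z$ is bounded on $[\xi,\infty)$ and $Z_1\in H^1(\xi,\infty)$. In particular $Z_1(\eta)\to0$ as $\eta\to+\infty$.

Take a finite sum $g(s)=\sum_jc_je^{-\lambda_js}$ with real $c_j$ and $\lambda_j>2\rho$, and put $\varphi=\sum_jc_jZ_1(\cdot\,;\lambda_j)$. By (3.1) and (3.2),
$$\mathcal B(g,g)=\sum_{i,j}c_ic_j\frac{\langle v(\lambda_i),v(\lambda_j)\rangle}{\lambda_i+\lambda_j}-\varphi(\xi)^2.$$
Integrate (2.8) from $\xi$ to $b$. Since $Z_1\to0$ and $Z_3$ is bounded, as $b\to+\infty$ we obtain
$$\mathcal B(g,g)=\int_\xi^b(\varphi^2+\varphi'^2)\,d\eta-\varphi(\xi)^2+\sum_{i,j}c_ic_j\frac{Z_2(b;\lambda_i)Z_2(b;\lambda_j)}{\lambda_i+\lambda_j}+o(1).$$
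The last sum equals $\int_0^\infty\big(\sum_jc_jZ_2(b;\lambda_j)e^{-\lambda_js}\big)^2ds$, so it is nonnegative. Therefore
$$\mathcal B(g,g)\ge\int_\xi^\infty(\varphi^2+\varphi'^2)\,d\eta-\varphi(\xi)^2=\int_\xi^\infty(\varphi+\varphi')^2\,d\eta\ge0.$$
Such sums $g$ are dense in $\mathcal H$, because the Laplace transform is injective. So $\mathcal B\ge0$ on $\mathcal H$.

*Second step: the lower bound.* Extending functions by zero, we may assume $t\ge1$. Let $g\in L^2(0,t)$ be real with norm one, and put
$$G(s)=\int_0^tK_-(s,r)g(r)\,dr.$$
By (3.3), $\mathcal B(h,h)\le e^{Ct}\|h\|^2$ for $h\in L^2(0,2t)$. The Cauchy–Schwarz inequality for $\mathcal B$ gives
$$\|g+G\|_{L^2(0,2t)}\le\varepsilon:=e^{Ct}\mathcal B(g,g)^{1/2}.$$
Consequently $\|G\|_{L^2(t,2t)}\le\varepsilon$ and $\|G\|_{L^2(0,t)}\ge1-\varepsilon$.

Let $G_\ell$ be the Taylor polynomial of $G$ at $0$ of degree less than $\ell$. By (3.3),
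$$\|G-G_\ell\|_{L^2(0,2t)}\le\delta_\ell:=e^{Ct}(2\rho t)^\ell/\ell!.$$
For every polynomial of degree less than $\ell$, the $L^2(0,t)$ norm is at most $12^\ell$ times the $L^2(t,2t)$ norm. To see this, map $(t,2t)$ onto $(-1,1)$, expand in Legendre polynomials, and use that the $j$th one is bounded by $6^j$ on $[-3,3]$. Hence
$$1-\varepsilon\le\delta_\ell+12^\ell(\varepsilon+\delta_\ell).$$

Since $\ell!\ge(\ell/e)^\ell$, we can choose $\ell\le C't$, with $C'$ depending only on $\|u_0\|_*$, so that $12^\ell\delta_\ell\le\frac14$. Then $\varepsilon\ge\frac14\,12^{-\ell}$, which gives (3.4). ∎

The bound (3.4) also holds for $I+K$ and $I+K_+$. So the equation

$$h(s)+\int_0^tK(s,r)h(r)\,dr=f(s),\qquad 0\le s\le t, \tag{3.5}$$

has a unique solution. Put
$$\theta=\int_0^tfh\,ds\ge0,\qquad \tau_\pm=\det(I+K_\pm)\ \text{ on }L^2(0,t).$$
The kernels are smooth, so the operators are of trace class, and $\tau_\pm>0$ by (3.4). The formula for a rank-one perturbation gives
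$$\tau_\pm=(1\pm\theta)\det(I+K),\qquad \tau_+/\tau_-=1+2\big((I+K_-)^{-1}f,f\big).$$
Therefore

$$0\le\theta<1,\qquad \frac{1+\theta}{1-\theta}=\frac{\tau_+}{\tau_-}\le e^{C(1+t)}. \tag{3.6}$$

### 3.3 Solvability

**Proposition 3.2.** The main RH problem has exactly one solution. It is real for real $\lambda$ and satisfies

$$M(-\lambda)^TJM(\lambda)=J,\qquad M^{(1)}_{13}=\theta,\qquad u_0(\xi)-M^{(1)}_{12}=h(t). \tag{3.7}$$

The function $M_+$ extends to an entire function of $\lambda$.

*Proof.* *Existence.* Let $\mathbf h$ be the $\mathbb R^3$-valued solution of

$$\mathbf h(s)+\int_0^tK(s,r)\mathbf h(r)\,dr=(I-E_{22})\check v(s)+K(s,t)e_2. \tag{3.8}$$

Its first component is $-h$. Put
$$\chi(\lambda)=(I-E_{22})v(\lambda)+\tilde k(\lambda,t)e_2-\int_0^t\tilde k(\lambda,r)\mathbf h(r)\,dr.$$
This function vanishes at infinity. By (3.8), $\check\chi=\mathbf h$ on $[0,t]$, and we use this to extend $\mathbf h$ to $\mathbb C$. Define
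$$\omega(\lambda)=\chi(\lambda)+e^{-t\lambda}e_2-\int_0^te^{-r\lambda}\mathbf h(r)\,dr,\qquad \hat v=e^{t\lambda}\omega.$$
For $\operatorname{Re}\lambda>\rho$, formula (3.1) gives
$$\hat v=e_2+\int_0^\infty e^{-r\lambda}\mathbf h(t+r)\,dr=e_2+[e^{t\lambda}\chi]_-.$$
So $\hat v$ is holomorphic at infinity, and

$$\hat v=e_2+\lambda^{-1}\mathbf h(t)+O(\lambda^{-2}). \tag{3.9}$$

Let $\phi$ be a scalar function that is holomorphic for $|\lambda|>\rho/2$ and vanishes at infinity. Then $\oint_\Gamma\chi(\zeta)\phi(-\zeta)\,d\zeta=0$, and $\frac1{2\pi i}\oint_\Gamma e^{-r\zeta}\phi(-\zeta)\,d\zeta=-\check\phi(r)$. Hence

$$\frac1{2\pi i}\oint_\Gamma\omega(\zeta)\phi(-\zeta)\,d\zeta=-\check\phi(t)e_2+\int_0^t\mathbf h(r)\check\phi(r)\,dr. \tag{3.10}$$

Now set
$$M_+=I-E_{22}+[\omega v^\sharp]_+,\qquad M_-=I-E_{22}+\hat vv^\sharp-[\omega v^\sharp]_-.$$
The first function is entire. The second is holomorphic for $|\lambda|>\rho/2$ and equals $I$ at infinity. For $|\lambda|>\rho$, Cauchy's formula, (3.2) and (3.10) give
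$$\begin{aligned}[\omega v^\sharp]_-(\lambda)\,v(\lambda)&=\frac1{2\pi i}\oint_\Gamma\omega(\zeta)\Big(\frac1{\lambda-\zeta}+k(\lambda,-\zeta)\Big)d\zeta\\&=\chi(\lambda)-\tilde k(\lambda,t)e_2+\int_0^t\tilde k(\lambda,r)\mathbf h(r)\,dr=(I-E_{22})v(\lambda).\end{aligned}$$
Since $v^\sharp v=1$, it follows that $M_+v=\omega$ and $M_-v=\hat v$. Therefore
$$M_-e^{-t\lambda\Pi}=M_-+(\omega-\hat v)v^\sharp=M_+,$$
which is the jump condition. The solution is real for real $\lambda$ by construction.

*The entries of $M^{(1)}$.* The first component of $M_-v=\hat v$ gives $M^{(1)}_{12}-u_0=-h(t)$. Next, $v^\sharp_3(\lambda)=-v_1(-\lambda)$ and $\hat v_1v_3^\sharp=O(\lambda^{-2})$. So (3.10) gives
$$M^{(1)}_{13}=\frac1{2\pi i}\oint_\Gamma\omega_1(\zeta)v_1(-\zeta)\,d\zeta=\int_0^thf\,dr=\theta.$$

*Uniqueness and symmetry.* For any solution, $e^{t\lambda}\det M_+=\det M_-$ on $\Gamma$. Liouville's theorem gives $\det M=1$ outside $\Gamma$ and $\det M=e^{-t\lambda}$ inside. The quotient of two solutions is then entire and tends to $I$, so the solutions coincide. By (2.11), $M(\lambda)JM(-\lambda)^T$ has no jump. It therefore equals $J$, which is equivalent to the first identity in (3.7). ∎

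**Remark 3.3** (regularity and bounds). By the second formula in (3.2), $K$ is a continuous quadratic function of $v\in\mathcal A$. After the rescaling $s\mapsto ts$, equation (3.8) becomes an equation in $C[0,1]$ that depends analytically on $(v,t)$. Hence $M$, $\theta$ and $\mathbf h(t)$ are analytic functions of $(v(\xi;\cdot),t)$.

In particular they are real analytic in $t\ge0$. They and their $t$-derivatives are locally absolutely continuous in $\xi$. Outside one null set of $\xi$ they can be differentiated in $\xi$ for all $t$ and $\lambda$, and $\partial_\xi$ commutes with $\partial_t$.

By (3.3), (3.4) and (3.8), the functions $\mathbf h$ and $\partial_s\mathbf h$ are bounded for $\xi\in\mathbb R$ and $0\le s\le t\le T$. The same holds for $\partial_th$, which solves (3.5) with right-hand side $-K(s,t)h(t)$.

## 4 Recovering $u(x,t)$ from the RH problem

### 4.1 The Lax pair satisfied by the RH solution

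By (3.6) we may define

$$\gamma=(1-\theta^2)^{-1/2},\qquad x(\xi,t)=\xi+\frac12\ln\frac{1+\theta}{1-\theta},\qquad \hat u(\xi,t)=\gamma\,h(t). \tag{4.1}$$

By (3.7), these are the formulas (1.4).

**Proposition 4.1.** There are functions $q$ and $p$, real analytic in $t$, such that $(x,\hat u,q,p)$ is a Lagrangian solution on every interval $[0,T]$. Moreover,

$$x_\xi=q^4,\qquad \hat u_\xi=q^3p,\qquad q^2=\gamma\,\Delta, \tag{4.2}$$

where
$$\Delta(\xi,t)=\big(M_{11}+u_0'M_{12}+\tfrac12u_0'^2M_{13}\big)(\xi,t;0).$$

*Proof.* *First step: the $t$-equation.* Put $a=h(t)$ and $b=-\mathbf h_3(t)$. By (3.7), $M_-\Pi M_-^{-1}=\hat v(\lambda)\hat v(-\lambda)^TJ$. So the jump condition gives
$$(M_+)_tM_+^{-1}=(M_-)_tM_-^{-1}-\lambda\,\hat v(\lambda)\hat v(-\lambda)^TJ.$$
The left-hand side is entire. By (3.9), the right-hand side is $-\lambda E_{22}+aL^T+bL+O(\lambda^{-1})$, and the $(1,3)$ entry of its $\lambda^{-1}$ coefficient is $\theta_t-a^2$. By Liouville's theorem,

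$$(M_+)_tM_+^{-1}=-\lambda E_{22}+aL^T+bL,\qquad \theta_t=a^2. \tag{4.3}$$

In particular $x_t=\gamma^2a^2=\hat u^2$.

Put $\beta=\theta\hat u$ and
$$\Psi=(I+\lambda\theta E)\,e^{\beta L}\operatorname{diag}(\gamma,1,\gamma^{-1})\,M_+.$$
Then $\Psi=I$ at $t=0$, and $\Psi(-\lambda)^TJ\Psi(\lambda)=J$. We apply the three factors to (4.3) in turn.

Since $\gamma_t/\gamma=\beta\hat u$, the diagonal factor changes the coefficient matrix into
$$-\lambda E_{22}+\hat uL^T+\gamma^{-1}bL+\beta\hat uH.$$
By (2.5), the factor $e^{\beta L}$ changes this into
$$-\lambda(E_{22}+\beta D-\beta^2E)+\hat uL^T+RL,\qquad R:=\gamma^{-1}b+\tfrac12\hat u\beta^2+\beta_t.$$
The factor $I+\lambda\theta E$ adds $\lambda\theta\hat uD+\lambda\theta_tE$. Since $\theta\hat u=\beta$ and $\beta^2+\theta_t=\hat u^2$, we obtain

$$\Psi_t=V\Psi,\qquad V=\lambda(\hat u^2E-E_{22})+\hat uL^T+RL. \tag{4.4}$$

By (3.6) and Remark 3.3, the functions $x-\xi$, $\hat u$, $\hat u_t$ and $R$ are bounded on $\mathbb R\times[0,T]$.

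Define $q$ and $p$ by the linear system
$$q_t=\tfrac12\hat up,\qquad p_t=Rq,\qquad (q,p)|_{t=0}=(1,u_0').$$
They are real analytic in $t$, and $(|q|+|p|)/(1+|u_0'|)$ is bounded on $\mathbb R\times[0,T]$. The vector $n=(q^2,qp,\frac12p^2)^T$ solves $n_t=(\hat uL^T+RL)n$, which is (4.4) at $\lambda=0$. Hence $n=\Psi(\xi,t;0)n_0$. The first component of this identity is $q^2=\gamma\Delta$.

*Second step: the $\xi$-equation.* Fix $\xi$ outside the null set of Remark 3.3. By (2.11), the function $W=M_\xi M^{-1}+MU^0M^{-1}$ has no jump on $\Gamma$. Its behaviour at $0$ and at $\infty$ gives
$$W=-\lambda^{-1}\tilde n\tilde n^TJ+\big(u_0L+[M^{(1)},E]\big)+\lambda E,\qquad \tilde n=M(\xi,t;0)n_0.$$
The middle term is lower triangular, because $[E,X]$ is lower triangular for every matrix $X$.

Let $U=\Psi_\xi\Psi^{-1}+\Psi U^0\Psi^{-1}$. It is obtained from $W$ by the same three gauge factors. The two factors that are independent of $\lambda$ are lower triangular and preserve the form $\langle\cdot,\cdot\rangle$. They replace $\tilde n$ by $n$, keep the middle term lower triangular, and multiply $\lambda E$ by a scalar. For the third factor we use
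$$(I+\lambda\theta E)X(I-\lambda\theta E)=X+\lambda\theta[E,X]-\lambda^2\theta^2X_{13}E.$$
If $X$ is lower triangular, then $X_{13}=0$ and $[E,X]$ is a multiple of $E$. Hence
$$U=-\lambda^{-1}nn^TJ+U_0+\lambda\kappa E,$$
with $\kappa$ scalar and $U_0$ lower triangular. The symmetry $U(-\lambda)^TJ+JU(\lambda)=0$ shows that $U_0$ is skew for the form. So $U_0=\alpha L+\delta H$ with scalars $\alpha$ and $\delta$.

*Third step: compatibility.* We have $\Psi_\xi=U\Psi-\Psi U^0$ and $\Psi_t=V\Psi$, and $U^0$ is independent of $t$. Therefore $U_t-V_\xi+[U,V]=0$.

By (2.5), the $D$ and $E$ components of the coefficient of $\lambda$ give
$$\alpha=\kappa\hat u,\qquad \kappa_t=2\hat u\hat u_\xi+2\delta\hat u^2.$$
By (2.5) and (2.6), the $H$, $L^T$ and $L$ components of the coefficient of $\lambda^0$ give
$$\delta_t=\alpha\hat u-\hat u^2q^4,\qquad \hat u_\xi=q^3p+\delta\hat u,\qquad R_\xi=\alpha_t-\delta R+\hat u^2q^3p+\tfrac12qp^3.$$
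Since $(q^4)_t=2\hat uq^3p$, it follows that
$$\delta_t=\hat u^2(\kappa-q^4),\qquad (\kappa-q^4)_t=4\hat u^2\delta.$$
At $t=0$ we have $U=U^0$, so $\delta$ and $\kappa-q^4$ vanish there. They therefore vanish for all $t$.

Thus $U$ has the form (2.4), and

$$\hat u_\xi=q^3p,\qquad R_\xi=\hat u_tq^4+3\hat u^2q^3p+\tfrac12qp^3. \tag{4.5}$$

Also $\partial_tx_\xi=2\hat u\hat u_\xi=(q^4)_t$, so $x_\xi=q^4$.

*Fourth step: the nonlocal terms.* Put $\hat P=\hat u^3-R$ and $\hat Q=-\hat u_t$, so that (2.2) holds. From (4.5) and $\hat Q_\xi=-(q^3p)_t$ we get
$$\hat P_\xi=\hat Qq^4-\tfrac12qp^3,\qquad \hat Q_\xi=\hat Pq^4-\hat u^3q^4-\tfrac32\hat uq^2p^2.$$
Equivalently,
$$\partial_\xi\big(e^{\mp x}(\hat P\pm\hat Q)\big)=\mp e^{\mp x}F_\pm.$$
The functions $\hat P$, $\hat Q$ and $x-\xi$ are bounded in $\xi$. Integrating from $\pm\infty$ gives (2.3). ∎

### 4.2 Main theorem

**Theorem 4.2.** Let $u_0$ be real and satisfy (2.1). Then the main RH problem has a unique solution for all $\xi\in\mathbb R$ and $t\ge0$, and $0\le M^{(1)}_{13}<1$. Define
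$$x(\xi,t)=\xi+\frac12\ln\frac{1+M^{(1)}_{13}}{1-M^{(1)}_{13}},\qquad \hat u(\xi,t)=\frac{u_0(\xi)-M^{(1)}_{12}}{\sqrt{1-\big(M^{(1)}_{13}\big)^2}}.$$

(i) For each $t$, the map $x(\cdot,t)$ is nondecreasing and onto $\mathbb R$. The formula $u(x(\xi,t),t)=\hat u(\xi,t)$ defines a continuous function on $\mathbb R\times[0,\infty)$. It satisfies $u(\cdot,0)=u_0$ and $\sup_{t\le T}\|u(\cdot,t)\|_*<\infty$ for every $T$, and it solves (1.2) in the sense of distributions.

(ii) This solution is conservative in the following sense. Let $\nu_t$ be the image of the measure $p^4d\xi$ under $x(\cdot,t)$. Then $\nu_t$ is vaguely continuous in $t$, its absolutely continuous part is $u_x^4\,dx$, and
$$\partial_t\nu+\partial_x(u^2\nu)=4(u^3-P)u_x^3.$$

(iii) Every solution of (1.2) in $W^{1,\infty}(\mathbb R\times(0,T))$ with initial value $u_0$ coincides with $u$. If $u_0\in H^1\cap W^{1,4}$, then $u$ is the conservative solution of [3].

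(iv) With $\tau_\pm$ and $h$ as in Section 3.2,
$$x(\xi,t)=\xi+\frac12\ln\frac{\tau_+(\xi,t)}{\tau_-(\xi,t)},\qquad \hat u(\xi,t)=\cosh\big(x(\xi,t)-\xi\big)\,h(t).$$
Moreover, $0\le x(\xi,t)-\xi\le C(1+t)$ for all $\xi$ and $t$.

*Proof.* Solvability is Proposition 3.2. Part (iv) follows from (3.6) and (4.1). Part (iii) follows from Proposition 4.1 and Lemma 2.2, once $u$ has been shown to be well defined. It remains to prove (i) and (ii).

Since $x_\xi=q^4$ and $x-\xi$ is bounded, $x(\cdot,t)$ is nondecreasing and onto. If it is constant on an interval, then $q=0$ a.e. there, and $\hat u$ is constant there by (4.2). So $u$ is well defined. The map $(\xi,t)\mapsto(x,t)$ is continuous, proper and onto, hence a quotient map. Therefore $u$ is continuous.

For a test function $\varphi$ supported in a unit interval,
$$\int u\varphi'\,dx=-\int q^3p\,\varphi(x(\xi,t))\,d\xi.$$
By Hölder's inequality, the right-hand side is at most a constant times $\|\varphi\|_{L^{4/3}}$, uniformly in the interval and in $t\le T$. This proves the bound on $\|u(\cdot,t)\|_*$.

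The chain rule gives $u_x=p/q$ a.e. on $\{q\ne0\}$, and the image of $\{q=0\}$ is a null set. So for $0\le j\le3$, the measure $u_x^j\,dx$ is the image of $q^{4-j}p^j\,d\xi$. Comparing (1.3) with (2.3) gives $\hat P=P(x,t)$ and $\hat Q=Q(x,t)$. In the same way, the absolutely continuous part of $\nu_t$ is $u_x^4\,dx$, and its singular part is the image of $p^4\mathbf 1_{\{q=0\}}d\xi$.

Finally, (2.2) gives
$$(\hat uq^4)_t=-\hat Qq^4+2\hat u^2q^3p,\qquad (p^4)_t=4(\hat u^3-\hat P)qp^3.$$
Multiply each identity by $\varphi(x(\xi,t),t)$, where $\varphi$ is a test function, and integrate by parts in $t$ using $x_t=\hat u^2$. The first gives $u_t+(u^3)_x=-Q+2u^2u_x$, which is (1.2). The second gives the balance law. Vague continuity of $\nu_t$ follows by dominated convergence. ∎

**Remark 4.3.** Part (iii) applies to the smooth solutions considered in [1], once the change of variables that removes the background there is undone. It applies whether or not the scattering data are generic.

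Only the first row of $M$ enters the formulas. So the solution is recovered from a regular row-vector problem normalized to $(1,0,0)$. By contrast, the row-vector problem discussed in [1, Section 4.3] does not directly give the change of variables.

### 4.3 Applications

#### 4.3.1 Particle paths in complex time

**Corollary 4.4.** For every $\xi$, the determinants $\tau_\pm(\xi,\cdot)$ extend to entire functions with
$$|\tau_\pm(\xi,t)|\le e^{C(1+|t|)^2}.$$
Hence $e^{2x(\xi,t)}$ and $\hat u(\xi,t)^2=\frac12\partial_t\ln(\tau_+/\tau_-)$ extend to meromorphic functions of $t\in\mathbb C$. In addition,
$$\int_0^t\hat u(\xi,s)^2\,ds\le C(1+t)\qquad(t\ge0).$$

*Proof.* The function $\tau_\pm$ is the Fredholm determinant of the kernel $tK_\pm(ts,tr)$ on $L^2(0,1)$. This kernel is entire in $t$, so the determinant is entire too.

Replace the kernel by its Taylor polynomial in $s$ of degree less than $\ell$. The result has rank at most $\ell$. By (3.3), the singular values of the original operator therefore satisfy
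$$\sigma_{\ell+1}\le e^{C(1+|t|)}(\rho|t|)^\ell/\ell!.$$
These numbers are all at most $e^{C(1+|t|)}$, with a larger $C$. They are at most $2^{-\ell}$ once $\ell\ge C'(1+|t|)$. The inequality $|\det(I+A)|\le\prod_j(1+\sigma_j(A))$ for trace class operators [14, Chapter 3] gives the growth bound. The last claim is Theorem 4.2(iv), since $x_t=\hat u^2$. ∎

Constant solutions show that the linear growth in the last estimate cannot be improved.

#### 4.3.2 Wave breaking and concentration of energy

In [3, Theorem 1.1] it is shown that, for almost every $t$, the singular part of $\nu_t$ is carried by the set where $u=0$. That paper leaves open whether such a concentration can persist over an interval of time. Part (ii) below shows that it cannot.

**Corollary 4.5.**

(i) Let $u_0\in W^{1,\infty}$. Equation (1.2) has a solution in $W^{1,\infty}(\mathbb R\times(0,T))$ with initial value $u_0$ if and only if the essential infimum of $\Delta$ on $\mathbb R\times[0,T]$ is positive.

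(ii) For every $u_0$ satisfying (2.1), we have $\nu_t=u_x^4\,dx$ for all $t\ge0$ outside a countable set.

*Proof.* (i) We have $q^2=\gamma\Delta$, where $\gamma\ge1$ is bounded on $\mathbb R\times[0,T]$. If a Lipschitz solution exists, then $q=x_\xi^{1/4}$ is bounded away from zero by Lemma 2.2, and so is $\Delta$. Conversely, if $\Delta$ is bounded away from zero, then $u_x=p/q$ is bounded. Then $u_t$ is bounded by (1.2).

(ii) Let $A_t=\{\xi:q(\xi,t)=0\}$. The measure $\nu_t$ has no singular part when $|A_t|=0$. Suppose that $|A_t|>0$ for uncountably many $t$. Then there are an integer $N$ and infinitely many distinct $t_j\in[0,N]$ with $|A_{t_j}\cap[-N,N]|\ge1/N$. The set of $\xi$ that lie in infinitely many of the $A_{t_j}$ then has measure at least $1/N$. But $q(\xi,\cdot)$ is real analytic with $q(\xi,0)=1$, so it has only finitely many zeros in $[0,N]$. This is a contradiction. ∎

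#### 4.3.3 The peakon

As an example outside the scope of [1], take $u_0=ce^{-|x|}$. For $\xi>0$ the central eigenfunction is
$$Z=e^{u_0'L}(\phi,1,-\lambda\phi)^T,\qquad \phi=-\frac{ce^{-\xi}}{\lambda-c^2}.$$
It satisfies $\langle Z(\lambda),Z(-\lambda)\rangle=1$ and $Z(\infty)=e_2$. It defines the same projector $\Pi$ as $v$, and the construction in Proposition 3.2 applies to it unchanged.

We find $k=\phi(\lambda)\phi(\lambda')$, so $f(s)=ce^{c^2s-\xi}$ and $K=f\otimes f$. Therefore $\tau_-=1$ and $\tau_+=1+e^{-2\xi}(e^{2c^2t}-1)$. The formulas of Theorem 4.2 give
$$e^{2x}=e^{2\xi}+e^{2c^2t}-1,\qquad u=ce^{c^2t-x}.$$
This is the right half of the peakon $ce^{-|x-c^2t|}$.
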